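\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\hh}{\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quantitative capillarity inequalities outside convex sets]{Sharp quantitative isoperimetric inequalities\\ for capillarity problems outside convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study drops lying outside a convex obstacle in $\R^n$, with an arbitrary convex surface tension and an adhesion coefficient that may depend on the normal to the wall. Their energy is bounded below by that of a truncated Wulff shape on a flat wall. We prove that the deficit in this inequality controls the square of the Fraenkel asymmetry, with a constant depending only on $n$. This gives the equality cases, and the optimal dependence on the contact angle in the half-space inequality of Pascale and Pozzetta. A second inequality controls the asymmetry of the wetted region with the sharp exponent $1/2$.

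The proofs rest on a simultaneous dissection of the drop and of the Wulff shape, which bounds the oscillation of the normal to the wetted region linearly by the deficit.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K\subset\R^n$, $n\ge2$, be a convex body with support function $h_K$. The Wulff inequality states that
\begin{equation}\label{eq:Wulff}
P_K(F):=\int_{\partial^*F}h_K(\nu^F)\,d\hh\ \ge\ n|K|^{\frac1n}|F|^{\frac{n-1}{n}}
\end{equation}
for every set $F$ of finite perimeter and finite measure. The relative deficit in \eqref{eq:Wulff} bounds the square of the Fraenkel asymmetry of $F$. This was shown in \cite{FuMP} when $K$ is a ball, and in \cite{FiMP} for every $K$, with a constant depending only on $n$. Our aim is to prove a statement of the same generality for drops in contact with a convex obstacle.

\medskip
Fix a convex body $W$ and a continuous function $\sigma:\Sp\to\R$ in the partial wetting range $-h_W(-\nu)<\sigma(\nu)<h_W(\nu)$. An \emph{obstacle} is a closed convex set $C\subsetneq\R^n$ with nonempty interior. A \emph{drop} is a set $E\subset\R^n\setminus C$ of finite perimeter with $0<|E|<\infty$. Its free boundary is $\Sigma:=\partial^*E\setminus C$, its wetted region is $\Gamma:=\partial^*E\cap\partial C$, and its energy is
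\[
P_\sigma(E):=\int_\Sigma h_W(\nu^E)\,d\hh-\int_\Gamma\sigma(\nu^C)\,d\hh ,
\]
where $\nu^E,\nu^C$ are outer normals. The \emph{classical case} is the one in which $W$ is the unit ball and $\sigma\equiv\lambda\in(-1,1)$. Set
\[
K_\nu:=W\cap\{\xi\cdot\nu\ge\sigma(\nu)\},\qquad m:=\min_{\nu\in\Sp}|K_\nu|,\qquad \kappa:=1-\frac{m}{|W|}.
\]
A \emph{bubble} with direction $\nu$ is a set $x+rK_\nu$ with $r>0$, and its \emph{base} is its facet with outer normal $-\nu$. The bubble \emph{rests on $C$} if the hyperplane of its base supports $C$ with outer normal $\nu$. The isoperimetric inequality for $P_\sigma$ reads
\begin{equation}\label{eq:isop}
D(E):=\frac{P_\sigma(E)}{n\,m^{1/n}|E|^{(n-1)/n}}-1\ \ge\ 0 .
\end{equation}

In the classical case, \eqref{eq:isop} is due to Choe, Ghomi and Ritor\'e \cite{CGR} for $\lambda=0$ (see \cite{FM} for rigidity), and to Fusco, Julin, Morini and Pratelli \cite{FJMP} for all $\lambda$. Anastasi, Julin and Morini \cite{AJM} recently proved it for symmetric $W$ and $\sigma=\lambda h_W$, without treating the equality cases.

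When $C$ is a half-space, Pascale and Pozzetta \cite{PP} obtained the sharp quantitative form of \eqref{eq:isop} in the classical case, with a constant depending on $n$ and $\lambda$. An anisotropic version is due to Kreutz and Schmidt \cite{KS}, and strong and barycentric forms are in \cite{CPP}. For general obstacles the closest result is that of Carrero, Quaas and Zuniga \cite{CQZ}. They prove stability with a universal constant for $n=2$ and $\sigma(\nu)=\lambda h_W(-\nu)$ with $\lambda\le0$. See also \cite{MNPR} for stability with respect to the profile of a fixed planar obstacle. We know of no quantitative form of \eqref{eq:isop} for arbitrary drops and obstacles when $n\ge3$, even for the Choe--Ghomi--Ritor\'e inequality, or when $\lambda>0$.

\medskip
Let $\alpha(E)$ be the infimum of $|E\Delta K|/|E|$ over all bubbles $K$ with $|K|=|E|$. Let $\alpha_C(E)$ be the same infimum restricted to bubbles resting on $C$. Our main result is the following.

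\begin{theorem}\label{thm:main}
For every $n\ge2$ there is $c(n)>0$ such that, for all $W$ and $\sigma$ as above, every obstacle $C$ and every drop $E$,
\begin{equation}\label{eq:main}
\alpha(E)^2\le c(n)\,D(E),\qquad\qquad \alpha_C(E)^2\le\frac{c(n)}{\kappa}\,D(E).
\end{equation}
The first bound is achieved by a bubble whose direction satisfies $|K_\nu|\le(1+c(n)D(E))\,m$.
\end{theorem}

The exponent $2$ and the factor $1/\kappa$ are optimal (Remark~\ref{rem:sharp}). In the classical case with $C$ a half-space, $\alpha_C$ and $D$ are the asymmetry and the deficit of \cite[Theorem 1.1]{PP}. The best constant in that theorem is therefore comparable to $(1+\lambda)^{-(n+1)/2}$, up to dimensional factors, on the whole range $\lambda\in(-1,1)$. We also obtain the equality cases.

\begin{corollary}\label{cor:rigid}
$D(E)=0$ if and only if, up to a null set, $E$ is a bubble whose base is contained in $\partial C$ and whose direction satisfies $|K_\nu|=m$.
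\end{corollary}

Our second result concerns the wetted region. Define
\[
\beta(E):=\inf\frac{\hh(\pi_Q(\Gamma)\Delta Q)}{\hh(Q)},
\]
where $Q$ ranges over the bases of bubbles of volume $|E|$ resting on $C$, and $\pi_Q$ is the orthogonal projection onto the hyperplane of $Q$. In the classical case with $C$ a half-space, \cite[Theorem 1.2]{PP} gives $\beta\le c(n,\lambda)\max\{D,D^{1/(2n)}\}$. The optimal exponent is $1/2$.

\begin{theorem}\label{thm:wet}
For every obstacle $C$ and every drop $E$,
\[
\beta(E)\le c(W,\sigma)\max\{D(E),D(E)^{\frac12}\}.
\]
If $C$ is a half-space whose outer normal $e$ satisfies $|K_e|=m$, then
\[
\beta(E)\le c(n)\max\{D(E)/\kappa,\ (D(E)/\kappa)^{\frac12}\}.
\]
\end{theorem}

\noindent\textbf{Strategy of the proof and comments.}
Suppose that $C$ is a polyhedron. We cut $E$ along the hyperplanes of the facets of $C$, one after the other, and we cut pieces of the same volumes from $W$ along parallel hyperplanes. When the Wulff inequalities for the pieces are added, the interfaces cancel and \eqref{eq:isop} follows. Matched parallel cuts go back to the proof of the Brunn--Minkowski inequality by Hadwiger and Ohmann \cite{HO}. Their use here was suggested by \cite{AJM}, where an ABP argument couples $E$ with $W$ through the Gauss map of $C$.

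The dissection leaves a remainder term. It shows that, for most points of $\Gamma$, the cap $K_{\nu^C}$ almost coincides with the part removed from $W$. Hence $\nu^C$ is almost constant on $\Gamma$, with an error that is \emph{linear} in the deficit. After a small piece is discarded, $E$ is then almost optimal in \eqref{eq:Wulff} for a single cap, with a comparable deficit. At that point \cite{FiMP} would give the first inequality in \eqref{eq:main}. To locate the wall and the wetted region we need more, and we refine the transport argument of \cite{FiMP} to an $L^2$ estimate on the boundary.

The constants $c(n)$ are computable, but we do not optimize them. Nor do we determine how the first constant in Theorem~\ref{thm:wet} depends on $W$ and $\sigma$.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prel} fixes notation and records some facts on caps. Section~\ref{sec:diss} contains the dissection and Section~\ref{sec:wulff} the boundary estimate. Theorems~\ref{thm:main} and~\ref{thm:wet} are proved in Sections~\ref{sec:first} and~\ref{sec:second}. The approximation by polyhedra is in Appendix~\ref{sec:app}.

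\section{Preliminaries}\label{sec:prel}

\noindent\textbf{List of symbols.}
\begin{itemize}
\item $c$ is a positive constant that may change from line to line. Unless stated otherwise, it depends only on $n$.
\item $B_r$ is the ball of radius $r$ centered at $0$, and $F^{(1)}$ is the set of density points of $F$.
\item For $0\le s\le|W|$, $W_\nu(s):=W\cap\{\xi\cdot\nu\ge t_s(\nu)\}$ is the cap of volume $s$, where $t_s(\nu)\in[-h_W(-\nu),h_W(\nu)]$. Note that $\sigma\le t_m$.
\item $A_s(\nu):=\hh(W\cap\{\xi\cdot\nu=t_s(\nu)\})$ and $A:=A_m$. For $0<s<|W|$, both $t_s$ and $A_s$ are continuous on $\Sp$.
\item $\mu:=\min\{m,|W|-m\}$, so that $\mu\ge\kappa m$.
\end{itemize}
Boundary integrals are taken with respect to $\hh$ when no measure is indicated.

\subsection{Sets of finite perimeter}
We refer to \cite{AFP} for the general theory. Since $\int_{\partial^*F}\nu^F=0$, the functional $P_K$ does not change when $K$ is translated. We often use the following fact \cite[Theorem 4.17]{AFP}. Let $F$ be partitioned into finitely many sets $F_i$ of finite perimeter. Then $\hh$-almost every point of $\partial^*F$ lies on exactly one $\partial^*F_i$, with the same normal. Almost every other point of $\bigcup_i\partial^*F_i$ belongs to $F^{(1)}$ and lies on exactly two of the $\partial^*F_i$, with opposite normals.

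\subsection{Caps of a convex body}

\begin{lemma}\label{lem:caps}
For every $\nu\in\Sp$,
\begin{align}
|A_s(\nu)/A(\nu)-1|&\le|s-m|/\mu &&\text{if }0<s<|W|,\label{eq:areas}\\
t_s(\nu)-t_{s'}(\nu)&\ge\frac{\min\{s'-s,\mu\}}{3A(\nu)} &&\text{if }s\le m\le s',\label{eq:levels}\\
h_W(-\nu)+t_m(\nu)&\le\frac{n(|W|-m)}{A(\nu)}.\label{eq:cone}
\end{align}
\end{lemma}

\begin{proof}
By the Brunn--Minkowski inequality, the volumes of $W\cap\{\xi\cdot\nu\ge t\}$ and $W\cap\{\xi\cdot\nu\le t\}$ are log-concave in $t$. So $A_s/s$ is nonincreasing and $A_s/(|W|-s)$ is nondecreasing in $s$, which gives \eqref{eq:areas}. The interval $[s,s']$ meets $[m-\mu/2,m+\mu/2]$ in length at least $\frac12\min\{s'-s,\mu\}$, and there $-\partial_st_s=1/A_s\ge2/(3A)$. This gives \eqref{eq:levels}. Finally, the complementary cap of $W_\nu(m)$ contains a cone with base area $A(\nu)$ and height $h_W(-\nu)+t_m(\nu)$.
\end{proof}

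\begin{remark}[Affine invariance]\label{rem:affine}
Translating $W$ by $z$ and adding $z\cdot\nu$ to $\sigma(\nu)$ leaves $P_\sigma$ unchanged. We may also apply a linear isomorphism $M$ to $W$, $C$ and $E$, and redefine $\sigma$ so that the new caps are the sets $MK_\nu$. Since $\nu\,d\hh$ transforms by $|\det M|M^{-T}$, energies and volumes are all multiplied by $|\det M|$. Thus $D,\alpha,\alpha_C,\kappa$ are invariant. So are ratios of areas in parallel hyperplanes.
\end{remark}

\begin{lemma}[Normal position]\label{lem:normal}
There is $R=R(n)$ with the following property. Given $e\in\Sp$, a transformation as in Remark~\ref{rem:affine} makes $e=e_n$, $t_m(e_n)=0$, $|W\cap\{0\le\xi_n\le1\}|\le m/2$, and
\[
B_1\subset W,\qquad R^{-1}\le\mu\le R,\qquad |\xi|\le R\max\{1,|\xi_n|\}\quad\text{for all }\xi\in W.
\]
\end{lemma}

\begin{proof}
The convex set $L:=W_e(m+\mu/2)\setminus W_e(m-\mu/2)$ has volume $\mu$ and is bisected by $\Pi:=\{\xi\cdot e=t_m(e)\}$. By John's theorem we may assume that $L$ lies between concentric balls of radii $1$ and $n$. Each half of $L$ then has a point at distance at least $1/c$ from $\Pi$. By convexity, $L$ contains a ball of radius $1/c$ centered on $\Pi$. After a similarity, $e=e_n$, $\Pi=\{\xi_n=0\}$ and $B_1\subset L\subset B_c$. Hence $W\cap\{|\xi_n|<1\}\subset L$, and the claims follow because $W$ is convex and contains $0$.
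\end{proof}

Whenever $B_1\subset W$, we have
\begin{equation}\label{eq:planes}
a:=\big|W\cap(\{\xi\cdot\nu\ge t\}\Delta\{\xi_n\ge0\})\big|\le\frac1c\quad\Longrightarrow\quad|t|+|\nu-e_n|\le ca.
\end{equation}
Indeed, comparing volumes inside $B_1$ gives $|t|\le ca$, and two unit half-balls with normals $\nu$ and $e_n$ differ by a volume proportional to the angle between these vectors.

\section{Isoperimetric inequality via dissection}\label{sec:diss}

When $C$ is a polyhedron we write $C=\bigcap_{i=1}^N\{x\cdot\nu_i\le b_i\}$, with one index for each facet, in any order. We set $C_0:=\R^n$ and $C_i:=\bigcap_{j\le i}\{x\cdot\nu_j\le b_j\}$.

\begin{lemma}[Dissection]\label{lem:diss}
Let $C$ be a polyhedral obstacle, $V$ a convex body and $F$ a drop with $|F|<|V|$. Let $\Gamma_i$ be the part of $\partial^*F$ on the $i$-th facet of $C$. Then there are numbers $u_i\le h_V(\nu_i)$ such that
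\begin{gather}
\Big|V\cap\bigcup_{j\le i}\{\xi\cdot\nu_j>u_j\}\Big|=|F\setminus C_i|\qquad\text{for }i=1,\dots,N,\label{eq:match}\\
\int_{\partial^*F\setminus C}h_V(\nu^F)-\sum_iu_i\hh(\Gamma_i)\ge n|F|.\label{eq:diss}
\end{gather}
Moreover, $u_i\ge t$ whenever $|V\cap\{\xi\cdot\nu_i\ge t\}|\ge|F|$.
\end{lemma}

\begin{proof}
The sets $F_i:=F\cap C_{i-1}\setminus C_i$ partition $F$. Starting from $V_0:=V$, choose $u_i\le h_{V_{i-1}}(\nu_i)$ so that
\[
U_i:=V_{i-1}\cap\{\xi\cdot\nu_i\ge u_i\}\quad\text{has volume }|F_i|,
\]
and put $V_i:=V_{i-1}\cap\{\xi\cdot\nu_i\le u_i\}$. This is possible since $|F|<|V|$, and it gives \eqref{eq:match}. The sets $U_i$ are convex, so \eqref{eq:Wulff} yields $\sum_iP_{U_i}(F_i)\ge n|F|$, where null pieces are omitted.

Three kinds of boundary points contribute to this sum. A point of $\partial^*F\setminus C$ contributes at most $h_V(\nu^F)$. Near a relative interior point of the $i$-th facet we have $F=F_i$, so almost every point of $\Gamma_i$ contributes $h_{U_i}(-\nu_i)\le-u_i$. For $i<j$, the interface between $F_i$ and $F_j$ lies in $\{x\cdot\nu_i=b_i\}$ and contributes
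\[
h_{U_i}(-\nu_i)+h_{U_j}(\nu_i)\le-u_i+u_i=0 .
\]
This proves \eqref{eq:diss}. The last claim holds because $|V\cap\{\xi\cdot\nu_i>u_i\}|\le|F|$ and $0<|F|<|V|$.
\end{proof}

By scaling $E$ and $C$ together, \emph{we assume from now on that $|E|=m$}, and we write
\[
\delta:=P_\sigma(E)-nm=nm\,D(E),\qquad d\gamma:=\frac{d\hh}{A(\nu^C)}\quad\text{on }\Gamma .
\]
The ratio $\delta/\mu$ and the measure $\gamma$ are affine invariant.

\begin{theorem}[Isoperimetric inequality with remainder]\label{thm:rem}
We have $\delta\ge0$ and
\begin{equation}\label{eq:mass}
|\gamma(\Gamma)-1|\le c\big(\delta/\mu+\sqrt{\delta/\mu}\big).
\end{equation}
Moreover, there is $e\in\Sp$ such that
\begin{equation}\label{eq:flat}
\int_\Gamma\min\big\{|K_{\nu^C}\Delta W_e(m)|,\,\mu\big\}\,d\gamma\le12\,\delta .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:approx} and the compactness of $\Sp$, we may assume that $C$ is a polyhedron. Lemma~\ref{lem:diss} with $V=W$ and $F=E$ gives
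\begin{equation}\label{eq:gain}
\delta\ge\sum_i\big(u_i-\sigma(\nu_i)\big)\hh(\Gamma_i),\qquad u_i\ge t_{|E\setminus C_i|}(\nu_i)\ge t_m(\nu_i)\ge\sigma(\nu_i).
\end{equation}
In particular $\delta\ge0$, which is \eqref{eq:isop}.

The set $G:=W\cap\bigcup_i\{\xi\cdot\nu_i>u_i\}$ has volume $m$. Let $s_i:=|W\cap\{\xi\cdot\nu_i>u_i\}|$ and $r_i:=|K_{\nu_i}|-s_i$. Since $s_i\le m\le|K_{\nu_i}|$, \eqref{eq:levels} gives
\[
u_i-\sigma(\nu_i)\ge\frac{\min\{r_i,\mu\}}{3A(\nu_i)}.
\]
The sets $G$, $W_{\nu_i}(m)$ and $K_{\nu_i}$ contain a common subset of volume $s_i$, and each has volume at most $s_i+r_i$. So any two of them differ by a volume at most $2r_i$. Take $e:=\nu_k$, where $r_k=\min_ir_i$. Then
\[
|K_{\nu_i}\Delta W_e(m)|\le|K_{\nu_i}\Delta G|+|G\Delta W_e(m)|\le4r_i\qquad\text{for all }i,
\]
and \eqref{eq:flat} follows from \eqref{eq:gain}.

Next apply \eqref{eq:isop} with $t_s$ in place of $\sigma$. This gives
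\[
\int_\Gamma(t_s-t_m)(\nu^C)\le\int_\Gamma(t_s-\sigma)(\nu^C)\le\delta+nm\big(1-(s/m)^{1/n}\big)\le\delta-m\log(s/m).
\]
Choose $s=m\pm a\mu$ with $0<a\le1/2$. Using \eqref{eq:areas} and $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, we get
\[
(1-a)\Big(1-a-\frac{\delta}{a\mu}\Big)\le\gamma(\Gamma)\le(1+a)\Big(1+a+\frac{\delta}{a\mu}\Big).
\]
To obtain \eqref{eq:mass}, take $a=\min\{1/2,\sqrt{\delta/\mu}\}$, or let $a\to0$ if $\delta=0$.
\end{proof}

\section{A boundary estimate for the Wulff inequality}\label{sec:wulff}

We follow \cite{FiMP} in using the Brenier map and a trace inequality, but we apply the latter to the truncated square of the displacement. Estimate \eqref{eq:W2} below is the main result of \cite{FiMP}. Estimates of the form \eqref{eq:W3} were proved in \cite{FJ} for the ball, in \cite{Neu} for smooth elliptic tensions and in \cite{DeM} for polytopes. We need one for caps, which in general belong to none of these classes.

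\begin{proposition}\label{prop:wulff}
Let $K$ be a convex body with $B_1\subset K\subset B_\Lambda$ and gauge $\rho(x):=\inf\{t>0:x\in tK\}$. Let $F$ have finite perimeter with $|F|=|K|$, and set $\theta:=P_K(F)-n|K|$. After a translation of $F$, there is a Borel map $T:\partial^*F\to K$ such that, with $c=c(n,\Lambda)$,
\begin{gather}
\int_{\partial^*F}\Big(h_K(\nu^F)-T\cdot\nu^F+\min\{|x-T|,1\}^2\Big)\le c\theta,\label{eq:W1}\\
|F\Delta K|^2\le c\theta,\label{eq:W2}\\
\int_{\partial^*F}\Big(h_K(\nu^F)-\frac{x\cdot\nu^F}{\rho(x)}\Big)\le c\theta.\label{eq:W3}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: the transport map.} By the Brenier--McCann theorem there is a convex $\varphi:\R^n\to\R$ with $T:=\nabla\varphi\in K$ a.e.\ and $\det\nabla^2\varphi=1$ a.e.\ on $F$. The map $T$ is bounded and locally $BV$, and we also write $T$ for its inner trace on $\partial^*F$. As in \cite[Section 2]{FiMP}, the divergence theorem gives
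\[
\theta=\int_{\partial^*F}\big(h_K(\nu^F)-T\cdot\nu^F\big)+\int_F(\operatorname{tr}\nabla^2\varphi-n)\,dx+\dive^sT(F^{(1)}),
\]
where $\dive^s$ is the singular part. All three terms are nonnegative.

Let $a_j$ be the eigenvalues of $\nabla^2\varphi$ and let $q:=\sum_j(\sqrt{a_j}-1)^2$. On $F$ we have $\sum_j\sqrt{a_j}\ge n$, so $q\le\operatorname{tr}\nabla^2\varphi-n$. Also $|a_j-1|\le2\sqrt q+q$. Hence the components of $z:=x-T$ satisfy
\begin{equation}\label{eq:Dz}
|\nabla z_j|\le2\sqrt q+q,\qquad \int_Fq\,dx+|D^sz_j|(F^{(1)})\le\theta .
\end{equation}

\emph{Step 2: a trace inequality.} Let $G$ have locally finite perimeter with $|F\cap G|\le|F|/2$, and put $S:=\hh(\partial^*G\cap F^{(1)})$. Then
\[
P_K(F\cap G)+P_K(F\setminus G)\le n|F|+\theta+2\Lambda S .
\]
By \eqref{eq:Wulff}, $P_K(F\setminus G)\ge n|F\setminus G|$ and $P_K(F\cap G)\ge2^{1/n}n|F\cap G|$. So $(1-2^{-1/n})P_K(F\cap G)\le\theta+2\Lambda S$, and both the volume and the perimeter of $F\cap G$ are at most $c(\theta+S)$.

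Now let $f\in BV_{\rm loc}(\R^n;[0,1])$ vanish on at least half of $F$. A point of $\partial^*F$ where the inner trace of $f$ exceeds $t$ has density $1/2$ for $F\cap\{f>t\}$. Taking $G=\{f>t\}$ and using the coarea formula, we find
\begin{equation}\label{eq:trace}
\int_Ff\,dx+\int_{\partial^*F}f\le c\big(\theta+|Df|(F^{(1)})\big).
\end{equation}

Translate $F$ so that $0$ is a median of each $z_j$ on $F$. Let $g:=\min\{(z_j)_\pm,1\}$ and $f:=g^2$. The chain rule gives $|\nabla f|\le2g|\nabla z_j|$ and $|D^sf|\le2|D^sz_j|$. By \eqref{eq:Dz} and \eqref{eq:trace},
\[
\int_Fg^2\,dx+\int_{\partial^*F}g^2\le c\theta+c\Big(\theta\int_Fg^2\,dx\Big)^{1/2}.
\]
Absorbing the last term and summing over $j$ and the two signs, we get
\begin{equation}\label{eq:L2}
\int_F\min\{|x-T|,1\}^2\,dx+\int_{\partial^*F}\min\{|x-T|,1\}^2\le c\theta .
\end{equation}
This proves \eqref{eq:W1}.

\emph{Step 3: conclusion.} We claim that
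\begin{equation}\label{eq:weighted}
\int_{F\Delta K}|1-1/\rho|\,dx\le c\theta .
\end{equation}
The left-hand side is at most $c$, so we may assume that $\theta$ is small. The gauge $\rho$ is $1$-Lipschitz, and $0\le1-\rho(T)\le h_K(\nu^F)-T\cdot\nu^F$ on $\partial^*F$. Hence \eqref{eq:W1} gives
\begin{equation}\label{eq:height}
\int_{\partial^*F}\min\{|\rho-1|,1\}^2\le c\theta .
\end{equation}
By \eqref{eq:L2}, $|F\setminus(1+s)K|\le c\theta/s^2$ for $0<s\le1$. Thus $|F\setminus2K|\le c\theta$ and $|K\setminus F|=|F\setminus K|\le c\theta^{1/3}$. The relative isoperimetric inequality in $\frac12K$ and \eqref{eq:height} now yield
\[
\int_{\frac12K\setminus F}\frac{dx}{\rho}\le c\,\big|\tfrac12K\setminus F\big|^{\frac{n-1}{n}}\le c\,\hh\big(\partial^*F\cap\tfrac12K\big)\le c\theta .
\]
It remains to treat the region $\{1/2<\rho<2\}$. Consider the Lipschitz fields
\[
Y_1:=\min\{(\rho-1)_+,1\}^2\,\frac x\rho,\qquad Y_2:=-(1-\rho)_+^2\,\frac{x}{\max\{\rho,1/2\}^n}.
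\]
We have $\dive Y_1\ge0$, and $\dive Y_1\ge2(\rho-1)$ on $\{1<\rho<2\}$. Also, $\dive Y_2$ is bounded, vanishes outside $K$, and is at least $2(1-\rho)$ on $\{1/2<\rho<1\}$. Integrate $\dive Y_1$ over $F$ and $\dive Y_2$ over $\R^n\setminus F$. Both fluxes are at most $c\theta$ by \eqref{eq:height}, and \eqref{eq:weighted} follows.

From \eqref{eq:weighted} we get $|F\Delta K|\le cs+c\theta/s$ for $0<s\le1$, which gives \eqref{eq:W2}. Finally, $\dive(x/\rho)=(n-1)/\rho$ and $(n-1)\int_K\rho^{-1}dx=n|K|$. So the left-hand side of \eqref{eq:W3} equals $\theta+(n-1)\int_{F\Delta K}|1-1/\rho|\,dx$.
\end{proof}

John's theorem and affine invariance give the following form, in which $c=c(n)$.

\begin{corollary}\label{cor:wulff}
Let $K$ be any convex body and let $\|\cdot\|$ be the norm with unit ball $K-K$. If $|F|=|K|$ and $P_K(F)\le n|K|+\theta$, there are $x_0\in\R^n$ and $T:\partial^*F\to K$ such that $|F\Delta(x_0+K)|^2\le c|K|\theta$ and
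\[
\int_{\partial^*F}\Big(h_K(\nu^F)-T\cdot\nu^F+\min\{\|x-x_0-T\|,1\}^2\,h_{K-K}(\nu^F)\Big)\le c\theta .
\]
\end{corollary}

\section{First quantitative isoperimetric inequality}\label{sec:first}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $|E|=m$, so that $\delta/m=nD(E)$ and $\delta/\mu\le nD(E)/\kappa$. Let $\eps_0=\eps_0(n)>0$ be small.

\emph{Step 1: large deficit.} Suppose that $\delta\ge\eps_0\mu$. The second inequality in \eqref{eq:main} is then trivial, since $\alpha_C\le2$. Pick $\nu$ with $|K_\nu|=m$. If $\mu=m$, any translate of $K_\nu$ satisfies the first inequality. If $\mu=|W|-m$, then \eqref{eq:cone} and \eqref{eq:mass} give
\[
P_{K_\nu}(E)\le P_W(E)=P_\sigma(E)+\int_\Gamma\big(h_W(-\nu^C)+\sigma(\nu^C)\big)\le nm+\delta+n\mu\,\gamma(\Gamma)\le nm+c\delta,
\]
and Corollary~\ref{cor:wulff} applies.

From now on $\delta<\eps_0\mu$. In Steps 2--4 we assume that $C$ is a polyhedron.

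\emph{Step 2: selection of facets.} Let $e$ be given by Theorem~\ref{thm:rem} and put $K:=W_e(m)$. Call a facet \emph{good} if $|K_{\nu_i}\Delta K|\le48\delta$, and let $\Gamma'$ be the part of $\Gamma$ on good facets. By \eqref{eq:mass}, $\gamma(\Gamma)\ge1/2$. By \eqref{eq:flat}, $\gamma(\Gamma\setminus\Gamma')\le1/4$. So $\gamma(\Gamma')\ge1/4$.

Reorder the facets so that the good ones are those with $i\le k$, and set
\[
E':=E\setminus C_k,\qquad E'':=E\cap C_k .
\]
In \eqref{eq:gain}, applied with this new order, we have $u_i\ge t_{|E'|}(\nu_i)$ for $i\le k$. Hence \eqref{eq:levels} gives $\delta\ge\frac13\min\{|E''|,\mu\}\,\gamma(\Gamma')$, and so
\begin{equation}\label{eq:junk}
|E''|\le12\delta .
\end{equation}

\emph{Step 3: reduction to a single cap.} Put $W$ in the normal position of Lemma~\ref{lem:normal}. Then $K=W\cap\{\xi_n\ge0\}$ and $\delta\le R\eps_0$. For $i\le k$ we also have $|W_{\nu_i}(m)\Delta K|\le96\delta$, so \eqref{eq:planes} gives
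\[
|\nu_i-e_n|+|\sigma(\nu_i)|+|t_m(\nu_i)|\le c\delta .
\]
In particular $A(\nu_i)\ge1/c$, and thus $\hh(\Gamma')\ge1/c$. Choose $\eta=c\delta$, with $c$ so large that
\[
R|\nu_i-e_n|\le\eta,\quad|\sigma(\nu_i)|\le\eta\quad(i\le k),\qquad|W\cap\{0\le\xi_n\le\eta\}|\ge12\delta .
\]
We may assume that $\eta\le1/12$. Define
\[
W':=W\cap\{\xi_n\ge3\eta\},\qquad W'':=W\cap\{\xi_n\le\eta\}.
\]
Since $|\xi\cdot\nu_i-\xi_n|\le\eta\max\{1,|\xi_n|\}$ on $W$ for $i\le k$, we have
\begin{equation}\label{eq:sep}
-3\eta\le h_{W'}(-\nu_i)\le-2\eta,\qquad h_{W''}(\nu_i)\le2\eta\qquad(i\le k).
\end{equation}

For every $\nu$, \eqref{eq:junk} gives $|W''\cap K_\nu|\ge m-|W\setminus W''|\ge|E''|$. Moreover $|E''|<\mu\le|W''|$. Lemma~\ref{lem:diss} with $V=W''$ and $F=E''$ therefore yields
\[
\mathcal E'':=\int_{\partial^*E''\setminus C}h_{W''}(\nu^{E''})-\int_{\Gamma\setminus\Gamma'}\sigma(\nu^C)\ge n|E''|;
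\]
this is trivial if $|E''|=0$. We now compare $P_{W'}(E')+\mathcal E''$ with $P_\sigma(E)$. The interface between $E'$ and $E''$ lies on $\partial C_k$ and contributes $h_{W'}(-\nu_i)+h_{W''}(\nu_i)\le0$, by \eqref{eq:sep}. The set $\Gamma'$ belongs to $\partial^*E'$ and contributes $h_{W'}(-\nu_i)\le-\sigma(\nu_i)$. Points of $\Sigma$ contribute at most $h_W(\nu^E)$. Hence $P_{W'}(E')+\mathcal E''\le P_\sigma(E)$, and
\[
P_{W'}(E')\le n|E'|+\delta .
\]
We have $m-c\delta\le|W'|\le|E'|\le m$. So the dilate $K':=rW'$ with $|K'|=|E'|$ has $1\le r\le1+c\delta/m\le2$. Both $K$ and $K'$ lie in $rK$, and therefore
\begin{equation}\label{eq:single}
P_{K'}(E')\le n|K'|+c\delta,\qquad|K'\Delta K|\le c\delta .
\end{equation}

\emph{Step 4: choice of the bubbles.} Let $x_0$, $T$ and $\|\cdot\|$ be given by Corollary~\ref{cor:wulff} for $K'$ and $E'$. By \eqref{eq:junk} and \eqref{eq:single}, for every $i\le k$,
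\[
|E\Delta(x_0+K_{\nu_i})|\le c\sqrt{m\delta},\qquad|K_{\nu_i}|\le m+48\delta .
\]
Shrinking $K_{\nu_i}$ to volume $m$ about a point of its base removes a volume at most $48\delta$ and preserves the hyperplane of the base. This proves the first inequality in \eqref{eq:main} and the claim on the direction.

The set $K'$ contains a ball of radius $1/4$, so $h_{K'-K'}\ge1/2$ on $\Sp$ and $\|\cdot\|\le2|\cdot|$. Since $\hh(\Gamma')\ge1/c$, the boundary estimate in Corollary~\ref{cor:wulff} provides a point $y$ on a good facet, say the $i$-th, such that
\[
\|y-x_0-T(y)\|\le c\sqrt\delta,\qquad0\le h_{K'}(-\nu_i)+T(y)\cdot\nu_i\le c\delta .
\]
By \eqref{eq:sep}, the number $b:=T(y)\cdot\nu_i-\sigma(\nu_i)$ satisfies $|b|\le c\delta$. Put $x_1:=y-T(y)+b\nu_i$. Then $x_1\cdot\nu_i+\sigma(\nu_i)=y\cdot\nu_i$, so $x_1+K_{\nu_i}$ rests on $C$. Moreover $\|x_1-x_0\|\le c\sqrt\delta$.

If $z=s(p-p')$ with $p,p'\in K'$ and $0\le s\le1$, then $K'\cap(z+K')\supset sp+(1-s)K'$. Hence $|K'\Delta(z+K')|\le2nm\|z\|$. As $\mu\le\min\{m,R\}$, we conclude that
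\[
|E\Delta(x_1+K_{\nu_i})|\le c\sqrt{m\delta}+cm\sqrt\delta\le cm\sqrt{\delta/\mu}.
\]
Shrinking as before gives the second inequality in \eqref{eq:main}. Note that $y-x_1\in3W$. So, in the original coordinates, the contact point $y$ is within distance $3\operatorname{diam}W$ of the bubble.

\emph{Step 5: general obstacles.} Apply Steps 2--4 to the sets $E^j$ and $C^j$ of Lemma~\ref{lem:approx}. If $\eps_0$ is small, the resulting bubbles cover at least half of $E^j$. They therefore stay in a bounded region, and so do the contact points. We pass to the limit along a subsequence. The limit of the supporting hyperplanes of $C^j$ supports $C$ at the limit of the contact points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
Let $\delta=0$. By Theorem~\ref{thm:rem}, $\gamma(\Gamma)=1$ and $K_{\nu^C}=W_e(m)$ a.e.\ on $\Gamma$. So $\nu^C=e$ a.e.\ on $\Gamma$, and $|K_e|=m$. Then $P_{K_e}(E)\le P_\sigma(E)=nm$, and $E$ is a translate of $K_e$ by Corollary~\ref{cor:wulff}. Its base $Q$ contains $\Gamma$ up to a null set, and
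\[
P_\sigma(E)=nm+\big(h_W(-e)+\sigma(e)\big)\hh(Q\setminus\Gamma).
\]
Hence $Q\subset\partial C$. Conversely, if $Q\subset\partial C$ then the hyperplane of $Q$ supports $C$, so $\Gamma=Q$ up to a null set and the same formula gives $\delta=0$.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
Let $C=\{x_n\le0\}$ and $|K_{e_n}|=m$. A translate of $W$ far from the wall has $\alpha_C=2$, $\beta=1$ and $D=(1-\kappa)^{-1/n}-1$, which is at most $\kappa$ when $\kappa\le1/2$. Two equal and distant bubbles resting on $C$ have $\alpha_C\ge1$ and $D=2^{1/n}-1<1/2$. So, for every $W$, the best constant in $\alpha_C^2\le cD$ lies between $1/\kappa$ and $c(n)/\kappa$. In the classical case, $\kappa$ is comparable to $(1+\lambda)^{(n+1)/2}$.

For the exponents, apply $(x',x_n)\mapsto((1+s)x',(1+s)^{1-n}x_n)$ to a classical bubble resting on $C$. The energy is smooth in $s$ and minimal at $s=0$, so $D=O(s^2)$. Meanwhile $\alpha$, $\alpha_C$ and $\beta$ are of order $|s|$.
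\end{remark}

\section{Second quantitative isoperimetric inequality}\label{sec:second}

Let $\pi$ be the orthogonal projection onto $\{x_n=0\}$.

\begin{lemma}\label{lem:wet}
Assume that $B_1\subset W$. Let $Q:=W\cap\{\xi_n=0\}$ and $K:=W\cap\{0\le\xi_n\le H\}\subset B_\Lambda$, where $H\ge1$. Let $F$ be a drop with $|F|=|K|$ whose wetted region $\Gamma$ satisfies
\[
P_K(F)-n|K|+\int_\Gamma|\nu^C-e_n|+\big(\hh(\Gamma)-\hh(Q)\big)^2\le\theta .
\]
If $0<\theta\le\theta_0(n,\Lambda)$, then $\hh(\pi(\Gamma)\Delta(z+Q))\le c(n,\Lambda)\sqrt\theta$ for some $z\in\{x_n=0\}$.
\end{lemma}

\begin{proof}
Here $c=c(n,\Lambda)$. Let $p:=e_n/2$, and let $X(x)$ be the point where the ray from $p$ through $x$ meets $\partial K$. Apply Proposition~\ref{prop:wulff} to $2(K-p)$ and $2F$, and scale back. For $\xi\in K$ we have $h_K(-\nu^C)+\xi\cdot\nu^C\ge\xi_n-\Lambda|\nu^C-e_n|$. So, after translating $F$ and $C$ together, \eqref{eq:W1} and \eqref{eq:W3} give
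\[
\int_\Gamma\Big(X_n+T_n+|\nu^C-e_n|+\min\{|x-T|,1\}^2\Big)\le c\theta ,
\]
where all four terms are nonnegative. Since $\hh(\Gamma)\ge1/c$, some $y\in\Gamma$ satisfies $|y|\le c$ and $|y_n|+|\nu^C(y)-e_n|\le c\sqrt\theta$. Let $\Gamma'$ be the set of $x\in\Gamma$ where $X_n\le\sqrt\theta$, $|\nu^C-e_n|\le\sqrt\theta$ and $|x-T|\le1$. Then $\hh(\Gamma\setminus\Gamma')\le c\sqrt\theta$.

Let $x\in\Gamma'$. The convexity of $C$ gives $(x-y)\cdot\nu^C(y)\le0\le(x-y)\cdot\nu^C(x)$, whence $|x_n|\le c\sqrt\theta$. The segment from $X$ to $-e_n$ lies in $W$, so $\pi(X)\in(1+X_n)Q$. Therefore
\[
\pi(x)=\frac{1-2x_n}{1-2X_n}\,\pi(X)\in(1+c\sqrt\theta)\,Q .
\]
On the other hand, $\pi$ is injective on $\Gamma'$, with Jacobian at least $1-\sqrt\theta$. So $\hh(\pi(\Gamma'))\ge\hh(Q)-c\sqrt\theta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wet}]
\emph{Half-spaces.} If $\delta\ge\eps_0\mu$, then $\beta\le1+\gamma(\Gamma)\le c\delta/\mu$ by \eqref{eq:mass}. Otherwise we use Lemma~\ref{lem:normal}, which is allowed because $\beta$ is affine invariant for a flat wall. Let $K:=W\cap\{0\le\xi_n\le1\}$, and choose $l$ so that $F:=E\cap\{x_n<l\}$ has volume $|K|$. The interface cancels as in Lemma~\ref{lem:diss}, so
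\[
P_K(F)+P_{W\cap\{\xi_n\ge1\}}(E\setminus F)\le P_\sigma(E).
\]
By \eqref{eq:Wulff}, $P_K(F)\le n|K|+\delta$. The drop $F$ has the same wetted region as $E$. Thus \eqref{eq:mass} and Lemma~\ref{lem:wet} with $\Lambda=2R$ give $\beta\le c\sqrt{\delta/\mu}$, provided $\eps_0(n)$ is small. Recall that $\delta/\mu\le nD/\kappa$.

\emph{General obstacles.} Now constants may depend on $W$ and $\sigma$. By compactness, $A$ and the base areas of the caps $K_\nu$ lie between $1/c$ and $c$. Hence $\beta\le1+c\gamma(\Gamma)\le c(1+\delta)$, and we may assume that $\delta$ is small. By \eqref{eq:mass}, \eqref{eq:flat} and the triangle inequality, the normal $e'$ of $C$ at some point of $\Gamma$ is such that $K:=K_{e'}$ satisfies
\[
|K|\le m+c\delta,\qquad\int_\Gamma|K_{\nu^C}\Delta K|\le c\delta .
\]
After a similarity, $e'=e_n$, $\sigma(e_n)=0$ and $B_1\subset W\subset B_c$. Let $Q$ be the base of $K$. Near $\{\xi_n=0\}$, the area of a section of $W$ is a Lipschitz function of the hyperplane. So \eqref{eq:planes}, applied to $K_\nu$ and to $W_\nu(m)$, gives
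\begin{equation}\label{eq:linear}
\int_\Gamma\Big(|\nu^C-e_n|+|\sigma(\nu^C)|+|A(\nu^C)-\hh(Q)|\Big)\le c\delta .
\end{equation}
Together with \eqref{eq:mass}, this yields $|\hh(\Gamma)-\hh(Q)|\le c\sqrt\delta$ and
\begin{equation}\label{eq:whole}
P_K(E)\le P_\sigma(E)+\int_\Gamma\big(h_K(-\nu^C)+\sigma(\nu^C)\big)\le nm+c\delta .
\end{equation}
Dilate $E$ and $C$ by the factor $(|K|/m)^{1/n}=1+O(\delta)$. Lemma~\ref{lem:wet} with $H=h_W(e_n)$ now gives $\beta\le c\sqrt\delta$.
\end{proof}

\begin{remark}[Strong form]
In the classical case, the first inequality of \cite[Theorem 1.1]{CPP} also extends to every obstacle: there is a bubble $x_0+K_\nu$ resting on $C$ with
\[
\int_\Sigma\Big|\nu^E-\frac{x-x_0}{|x-x_0|}\Big|^2\le c(n,\lambda)\,\delta .
\]
Since $\hh(\Sigma)\le c(1+\delta)$, we may assume that $\delta$ is small. By \eqref{eq:whole}, Corollary~\ref{cor:wulff} applies to $K_{e'}$ and $E$. In the original coordinates $|T|\le1$ and $T\cdot e'\ge\lambda$, so \eqref{eq:linear} gives
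\[
\frac12\int_\Sigma|\nu^E-T|^2\le\int_\Sigma(1-T\cdot\nu^E)=P_\sigma(E)-\int_{\partial^*E}T\cdot\nu^E+\int_\Gamma(\lambda-T\cdot\nu^C)\le c\delta .
\]
Hence $\int_\Sigma\min\{|\nu^E-(x-x_0)|,1\}^2\le c\delta$. This bound persists when $x_0$ is moved by at most $c\sqrt\delta$ to make the bubble rest on $C$, as in Step 4 of Section~\ref{sec:first}. It remains to use $|\nu^E-z/|z||\le2\min\{|\nu^E-z|,1\}$.
\end{remark}

\appendix
\section{Approximation by polyhedra}\label{sec:app}

\begin{lemma}\label{lem:approx}
Let $E$ be a drop outside an obstacle $C$. There are polytopes $C^j\to C$ in the Kuratowski sense and drops $E^j\subset\R^n\setminus C^j$, with $|E^j|=|E|$ and $|E^j\Delta E|\to0$, whose free boundaries and wetted regions satisfy
\[
\int_{\Sigma^j}f(\nu^{E^j})\to\int_\Sigma f(\nu^E),\qquad\int_{\Gamma^j}f(\nu^{C^j})\to\int_\Gamma f(\nu^C)\qquad\text{for all }f\in C^0(\Sp).
\]
\end{lemma}

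\begin{proof}
We may ignore the volume constraint, which is restored by dilations with factors tending to $1$. Let $0$ be an interior point of $C$. There are radii $r\to\infty$ with $\hh(\partial^*E\cap\partial B_r)=0$ and $\hh(E^{(1)}\cap\partial B_r)\to0$. Replacing $E$ and $C$ by $E\cap B_r$ and $C\cap\overline{B_{2r}}$, and using a diagonal argument, we may assume that both are bounded.

Choose polytopes $C^j\to C$ containing $C$ in their interior. After slight dilations, $\hh(\partial^*E\cap\partial C^j)=0$. Set $E^j:=E\setminus C^j$. Then $\Sigma^j=\Sigma\setminus C^j$ and $\hh(\Sigma\cap C^j)\to0$, which gives the first limit.

Let $\Omega^j,\Omega\subset\Sp$ be the radial projections of $\Gamma^j,\Gamma$. Apply the divergence theorem on $E\cap C^j$ to the divergence-free fields $\phi(x/|x|)\,x/|x|^n$, with $\phi\in C^1(\Sp)$ and $|\phi|\le1$. This gives
\[
\hh(\Omega^j\Delta\Omega)\le\operatorname{dist}(0,\partial C)^{1-n}\,\hh(\Sigma\cap C^j)\to0 .
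\]
In polar coordinates, the normals and area elements of $\partial C^j$ are uniformly bounded, and by convexity they converge almost everywhere to those of $\partial C$. The second limit follows by dominated convergence.
\end{proof}

\end{document}
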